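\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\Gal{\mathrm{Gal}}
\def\Sym{\mathrm{Sym}}
\def\Ind{\mathrm{Ind}}
\def\As{\mathrm{As}}
\def\Tr{\mathrm{Tr}}
\def\Frob{\mathrm{Frob}}
\def\rec{\mathrm{rec}}
\def\WD{\mathrm{WD}}
\def\Re{\mathrm{Re}}
\def\K{K^{\mathrm{gal}}}

\begin{document}

\title{A short proof of Calegari's theorem on $S_5$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{December 2026. MSC2020 classification: 11F66, 11F70, 11F80, 11R39}
\maketitle

\section{Introduction}

Fix a number field $K$ with Galois closure $\K$ over $\Q$, and consider a non-trivial irreducible representation
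$$\rho: G_{\Q} \rightarrow \Gal(\K/\Q) \rightarrow \GL_n(\C).$$
One calls $\rho$ \emph{modular} if $L(\rho,s) = L(\pi,s)$ for a cuspidal automorphic representation $\pi$ of $\GL(n)/\Q$. Langlands' strengthening of Artin's conjecture predicts that this is always the case. For $n = 2$, it is known when the image is solvable~\cite{Lan,Tun} and when $\rho$ is odd~\cite{KW}. The odd case was extended to totally real fields, under local conditions by Sasaki~\cite{Sas} and others, and in general by Pilloni and Stroh~\cite{PS}. Calegari observed that such results over real quadratic fields give access to the group $S_5$. This note gives a short proof of his main theorem~\cite[Theorem~1.1]{Cal}, in the following form.

\begin{theorem} \label{theorem:main}
Suppose that $\Gal(\K/\Q) = S_5$, and that complex conjugation is a product of two disjoint transpositions.
\begin{enumerate}
\item If $n = 4$ or $n = 6$, then $\rho$ is modular.
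\item If $n = 5$, there is a cuspidal representation $\varpi$ of $\GL(5)/\Q$, tempered at every place, such that $\WD(\rho|D_p) \simeq \rec(\varpi_p)$ for a set of primes $p$ of density one. In fact, the sum of $1/p$ over the remaining primes converges.
\end{enumerate}
\end{theorem}

In~\cite{Cal} it is also assumed that $5$ is unramified, with Frobenius of type $(12)(34)$. That assumption serves only to make Sasaki's theorem applicable, and we omit it by quoting~\cite{PS} instead. The simplification does not come from this change: with the assumption at $5$ restored, our proof runs on the same two-dimensional input as Calegari's.

The difficulty is in dimension five. Over the quadratic subfield $E$ of $\K$, the representation $\rho$ is a twisted symmetric fourth power, hence automorphic, and the resulting form descends to a form $\varpi$ over $\Q$. At a prime inert in $E$, however, only the squares of the Satake parameters of $\varpi$ are known. Faced with this, Calegari passes to a four-dimensional representation of a central extension of $S_5$. He descends a symmetric cube to $\GL(4)/\Q$, proves that the descent is symplectic using the Asgari--Raghuram classification, and recovers $\varpi$ from its exterior square. A case analysis and a first comparison of $L$-functions identify the similitude character, and a second comparison gives the density statement.

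We show that one can work with $\varpi$ directly. Choose the descent with trivial central character. Let $a_p$ be the trace of its Satake parameter, and let $b_p$ be the trace of $\Frob_p$ in the five-dimensional representation of trivial determinant. A table with three rows shows that
$$a_p^2 - a_p \ \ge \ b_p^2 - b_p$$
at \emph{every} unramified prime, with equality only when the local parameters agree. The two sides have the same average, so equality holds for a set of primes of density one. None of the steps on $\GL(4)$ is needed. (The symmetric cube and exterior square lifts remain present only inside Kim's proof of the symmetric fourth power lift, a theorem which~\cite{Cal} also quotes.)

The proof of Theorem~\ref{theorem:main} is complete at the end of Section~\ref{section:five}. Calegari also has a conditional refinement~\cite[Theorem~1.2]{Cal}. To show that it is not lost, we recover it in a supplementary last section, where we do borrow his four-dimensional representation.

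\begin{theorem} \label{theorem:two}
In the setting of Theorem~\ref{theorem:main}, let $H = EF$, where $F$ is a sextic subfield of $\K$. If $\zeta_H(s)$ has no zero in the interval $(0,1)$, then $\rho$ is modular for $n = 5$ as well.
\end{theorem}

\subsection{Acknowledgments}

The reduction to an icosahedral representation over $E$, the constructions for $n = 4$ and $n = 6$, and the idea of comparing Rankin--Selberg and Artin $L$-functions at $s = 1$ all come from~\cite{Cal}. Selecting a descent by its central character goes back to Langlands' treatment of the tetrahedral case~\cite{Lan}. Deducing density statements from positivity at $s = 1$ is a familiar method; see for instance~\cite{Ram94}. For solvable images, a recent preprint of Liu~\cite[Part~IV]{Liu} combines cyclic descent with a one-sided comparison of Euler products, and reports related independent work of Goel. We have seen only an overview of those arguments, and use none of their results. What this note contributes is the inequality of Lemma~\ref{lemma:key}, and the observation that it suffices.

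\section{Group Theory}

Regard representations of $S_5$ as representations of $G_{\Q}$. Let $\eta$ be the sign character, so that $G_E = \ker \eta$, and fix $\sigma \in G_{\Q} \setminus G_E$. The irreducible representations of dimension greater than one are, up to twist by $\eta$, the following:
$$
\begin{array}{|c|cccc|ccc|}
\hline
 & 1 & (12)(34) & (123) & (12345) & (12) & (1234) & (12)(345) \\
\hline
\rho_4 & 4 & 0 & 1 & -1 & 2 & 0 & -1 \\
\rho_5 & 5 & 1 & -1 & 0 & 1 & -1 & 1 \\
\rho_6 & 6 & -2 & 0 & 1 & 0 & 0 & 0 \\
\hline
\end{array}
$$
Theorem~\ref{theorem:main} is insensitive to twisting by $\eta$, so it is enough to treat these three. All are self-dual. A transposition has eigenvalues $1,1,1,-1,-1$ under $\rho_5$, so $\det \rho_5 = 1$.

By Tate's theorem~\cite[\S6]{Ser}, every continuous projective complex representation of the absolute Galois group of a number field lifts to a linear one. Fix a lift $\varrho: G_E \rightarrow \GL_2(\C)$ of $G_E \rightarrow A_5 \subset \PGL_2(\C)$. Its Asai representation, or tensor induction, $\As(\varrho)$ is a representation of $G_{\Q}$ whose restriction to $G_E$ is $\varrho \otimes \varrho^{\sigma}$. The following identities are known (compare~\cite[\S2]{Cal} and~\cite[\S4]{For}).

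\begin{lemma} \label{lemma:group}
There are isomorphisms
\begin{enumerate}
\item $\rho_6 \simeq \Ind_{G_E}^{G_{\Q}} \left(\Sym^2 \varrho \otimes (\det \varrho)^{-1}\right)$,
\item $\rho_5|G_E \simeq \Sym^4 \varrho \otimes (\det \varrho)^{-2}$,
\item $\rho_4 \simeq \As(\varrho) \otimes \lambda$, for some character $\lambda$ of $G_{\Q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the standard representation of the inverse image of $A_5$ in $\SL_2(\C)$. Conjugation by $\sigma$ lifts to this universal central extension and exchanges the two classes of $5$-cycles. Write $\theta'$ for the conjugate of $\theta$. The five classes of $A_5$ have lifts of orders $1,4,6,10,10$, on which the traces of $\theta$ and $\theta'$ are
$$z = (2,0,1,\varphi,\varphi'), \qquad z' = (2,0,1,\varphi',\varphi), \qquad \varphi,\varphi' = \tfrac{1}{2}(1 \pm \sqrt{5}).$$
The characters of $\Sym^2 \theta \oplus \Sym^2 \theta'$, of $\Sym^4 \theta$, and of $\theta \otimes \theta'$ are therefore
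\begin{align*}
z^2 + z'^2 - 2 &= (6,-2,0,1,1), \\
z^4 - 3z^2 + 1 &= (5,1,-1,0,0), \\
zz' &= (4,0,1,-1,-1).
\end{align*}
The first two lines give (1) and (2). By the third, $\rho_4|G_E$ and $\varrho \otimes \varrho^{\sigma}$ are projectively equivalent, so $\rho_4|G_E \simeq \varrho \otimes \varrho^{\sigma} \otimes \mu$ for a character $\mu$ of $G_E$. Conjugating by $\sigma$, we see that $\rho_4|G_E$ is isomorphic to its twist by $\mu^{\sigma}/\mu$. This character must then factor through $A_5$, and so is trivial. As $G_E$ has index two, $\mu$ extends to a character $\lambda$ of $G_{\Q}$. Now $\rho_4$ and $\As(\varrho) \otimes \lambda$ extend the same irreducible representation of $G_E$, so they are isomorphic after possibly replacing $\lambda$ by $\lambda \eta$.
\end{proof}

The next lemma is the heart of the proof. We write $\sim$ for conjugacy of matrices.

\begin{lemma} \label{lemma:key}
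Let $g \in S_5$ be odd, and let $t \in \GL_5(\C)$ satisfy
$$\det t = 1, \qquad t \sim t^{-1}, \qquad t^2 \sim \rho_5(g)^2.$$
Put $a = \Tr(t)$ and $b = \Tr(\rho_5(g))$. Then $a$ is an integer, and either $t \sim \rho_5(g)$ or
$$a^2 - a \ \ge \ b^2 - b + 2.$$
\end{lemma}

\begin{proof}
The matrix $t$ has finite order. Its eigenvalues other than $\pm 1$ occur in inverse pairs, and $-1$ has even multiplicity because $\det t = 1$. So the eigenvalues may be written $1, \alpha^{\pm 1}, \beta^{\pm 1}$. Call the unordered pair
$$\{x,y\} = \{\alpha + \alpha^{-1}, \ \beta + \beta^{-1}\}$$
the \emph{type} of $t$. The type and the conjugacy class determine each other, and $a = 1 + x + y$. Since $t^2$ has type $\{x^2 - 2, y^2 - 2\}$, the type of $t$ is obtained from that of $\rho_5(g)$ by changing signs. The type of $\rho_5(g)$ is read off from the character table by solving $x + y = b - 1$ and $x^2 + y^2 = \Tr(\rho_5(g^2)) + 3$. Here are all the possibilities:
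$$
\begin{array}{|c|c|c|c|c|}
\hline
g & \text{type of } \rho_5(g) & b^2 - b & \text{other types for } t & a^2 - a \\
\hline
(12) & \{2,-2\} & 0 & \{2,2\}, \ \{-2,-2\} & 20, \ 12 \\
(1234) & \{0,-2\} & 2 & \{0,2\} & 6 \\
(12)(345) & \{1,-1\} & 0 & \{1,1\}, \ \{-1,-1\} & 6, \ 2 \\
\hline
\end{array}
$$
In each row, the entries of the last column exceed $b^2 - b$ by at least $2$.
\end{proof}

\section{The representations of dimension $4$ and $6$} \label{section:four}

Say that an Artin representation $r$ of a number field $k$ is \emph{automorphic} if there is an isobaric automorphic representation $\pi(r)$ with $\rec(\pi(r)_v) \simeq \WD(r|D_v)$ at every place $v$ of $k$. This property is preserved by twisting, and it implies that $L(\pi(r),s) = L(r,s)$. A superscript $S$ on an $L$-function indicates that a finite set of places, containing the infinite and the ramified ones, has been omitted. We quote the following results.

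\begin{itemize}
\item[(A)] If $k$ is totally real, every irreducible totally odd $r: G_k \rightarrow \GL_2(\C)$ is automorphic~\cite[Th\'eor\`eme~0.3]{PS}. (For $\GL(2)$, agreement at almost all places implies agreement at all places; see~\cite[Proposition~4.1]{Gel}.)

\item[(B)] Let $r$ be an automorphic Artin representation of $G_E$ with $\pi(r)$ cuspidal. Then $\Ind_{G_E}^{G_{\Q}} r$ is automorphic (\cite[Chapter~3]{AC}, \cite{Hen}, \cite[Lemma~VII.2.6]{HT}). If $\dim r = 2$, so are $\Sym^2 r$~\cite{GJ}, $\Sym^4 r$~\cite[Theorem~B]{Kim}, and $\As(r)$ (\cite[Theorem~D]{Ram02}, \cite{Kri}).

\item[(C)] A $\Gal(E/\Q)$-invariant cuspidal representation $\Pi$ of $\GL(n)/E$ is the base change of exactly two cuspidal representations, $\varpi$ and $\varpi \otimes \eta$, of $\GL(n)/\Q$. For all places $w | v$, the parameter $\rec(\Pi_w)$ is the restriction of $\rec(\varpi_v)$ (\cite[Chapter~3, Theorems~4.2 and~5.1]{AC}, \cite[Lemma~VII.2.6]{HT}).

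\item[(D)] Let $\pi$ and $\pi'$ be unitary cuspidal representations of general linear groups over $k$. At $s = 1$, the function $L^S(\pi \times \pi'^{\vee},s)$ has a simple pole if $\pi \simeq \pi'$, and is holomorphic and non-zero otherwise~\cite{JS,Sha}. By Brauer induction, the same is true of $L^S(r \otimes r'^{\vee},s)$ for irreducible Artin representations $r$ and $r'$.
\end{itemize}

\begin{lemma} \label{lemma:cusp}
If $r$ is irreducible and automorphic, then $\pi(r)$ is cuspidal.
\end{lemma}

\begin{proof}
The cuspidal summands of $\pi(r)$ are unitary, since their Satake parameters are roots of unity. If there are $m$ of them, then by (D) the function $L^S(\pi(r) \times \pi(r)^{\vee},s)$ has a pole of order at least $m$ at $s = 1$. But it equals $L^S(r \otimes r^{\vee},s)$, whose pole is simple.
\end{proof}

\begin{lemma} \label{lemma:auto}
The representations $\rho_4$, $\rho_6$, and $\rho_5|G_E$ are automorphic, and the associated automorphic representations are cuspidal.
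\end{lemma}

\begin{proof}
Every complex conjugation $c$ maps to an element of order two in $A_5$. Thus $E$ is real and $\varrho(c)$ is a non-scalar involution, so $\varrho$ is totally odd. By (A), $\varrho$ is automorphic. Now apply (B) to the identities of Lemma~\ref{lemma:group}. All the representations involved are irreducible, so Lemma~\ref{lemma:cusp} gives cuspidality at each step.
\end{proof}

In particular, part (1) of Theorem~\ref{theorem:main} holds.

\section{The representations of dimension $5$} \label{section:five}

Let $\Pi = \pi(\rho_5|G_E)$, which is cuspidal by Lemma~\ref{lemma:auto}. It is $\Gal(E/\Q)$-invariant and self-dual, with trivial central character, because $\rho_5|G_E$ has the corresponding properties.

\begin{lemma} \label{lemma:descent}
The representation $\Pi$ is the base change of a cuspidal representation $\varpi$ of $\GL(5)/\Q$ which has trivial central character, is self-dual, and is tempered at every place.
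\end{lemma}

\begin{proof}
By (C), $\Pi$ has two descents. Their central characters are trivial on norms from $E$, so they lie in $\{1,\eta\}$, and they differ by $\eta^5 = \eta$. Hence exactly one descent $\varpi$ has trivial central character. Its contragredient is also such a descent, so $\varpi^{\vee} \simeq \varpi$. Finally, $\rec(\varpi_v)$ has finite image and zero monodromy, since by (C) this holds over an extension of $\Q_v$ of degree at most two. Thus $\varpi_v$ is tempered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(2)]
Let $S$ be a finite set containing $\infty$ and the primes at which $\K$ or $\varpi$ ramifies. For $p \notin S$, let $t_p$ be the Satake parameter of $\varpi_p$, and put
$$a_p = \Tr(t_p), \qquad b_p = \Tr(\rho_5(\Frob_p)), \qquad d_p = (a_p^2 - a_p) - (b_p^2 - b_p).$$
Let $\Omega$ be the set of $p \notin S$ with $t_p \not\sim \rho_5(\Frob_p)$. For $p \notin S \cup \Omega$, we have $\WD(\rho_5|D_p) \simeq \rec(\varpi_p)$ and $d_p = 0$.

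Let $p \in \Omega$. By (C), $p$ cannot split in $E$. So $\Frob_p$ is odd, and (C) gives $t_p^2 \sim \rho_5(\Frob_p)^2$. Moreover $\det t_p = 1$ and $t_p \sim t_p^{-1}$, by Lemma~\ref{lemma:descent}. Hence $d_p \ge 2$, by Lemma~\ref{lemma:key}.

Now consider
$$Q(s) = \frac{L^S(\varpi \times \varpi,s)}{L^S(\rho_5 \otimes \rho_5,s)} \cdot \frac{L^S(\rho_5,s)}{L^S(\varpi,s)}.$$
Since $\varpi$ and $\rho_5$ are self-dual, (D) shows that both fractions are holomorphic and non-zero at $s = 1$. All the local eigenvalues are roots of unity, so the higher prime powers make a bounded contribution to the logarithm of the Euler product. Therefore, as $s \rightarrow 1^{+}$,
$$2 \sum_{p \in \Omega} \frac{1}{p^s} \ \le \ \sum_{p \notin S} \frac{d_p}{p^s} \ = \ \log |Q(s)| + O(1) \ = \ O(1).$$
Thus $\sum_{p \in \Omega} 1/p$ converges, and $\Omega$ has Dirichlet density zero.
\end{proof}

\begin{remark}
The natural density of $\Omega$ is also zero. Indeed, Lemma~\ref{lemma:key} applies to the odd powers of $t_p$ and $\Frob_p$ for $p \in \Omega$, while the even powers contribute nothing to $\log Q(s)$. So all the Dirichlet coefficients of $\log Q(s)$ are non-negative. By Landau's theorem, the series converges at $1 - \delta$ for some $\delta > 0$, and $\Omega$ has $O(X^{1 - \delta})$ elements up to $X$.
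\end{remark}

\section{A Supplement}

We now deduce Theorem~\ref{theorem:two}, keeping the notation of Section~\ref{section:five}. The plan is that of~\cite[\S4]{Cal}, but the ambiguous sign is easier to determine now that Theorem~\ref{theorem:main} is available. We quote three further results. Statement (B) also holds for $\Sym^3$~\cite{KS}. The exterior square of a cuspidal representation of $\GL(4)$ agrees at almost all places with an isobaric representation of $\GL(6)$~\cite[Theorem~A]{Kim}. The standard $L$-function of a cuspidal representation of $\GL(5)$ is entire and satisfies the usual functional equation~\cite{GoJ}.

\begin{lemma} \label{lemma:cycle}
If $S$ is large enough, then $\Frob_p$ is a $4$-cycle for every $p \in \Omega$.
\end{lemma}

\begin{proof}
The image of $\rho_5$ lies in $\SO_5(\C) \simeq \mathrm{PGSp}_4(\C)$. Tate's theorem gives a lift $\xi: G_{\Q} \rightarrow \mathrm{GSp}_4(\C)$, with similitude character $\nu$ say, and then $\wedge^2 \xi \otimes \nu^{-1} \simeq 1 \oplus \rho_5$. By Lemma~\ref{lemma:group}(2), the irreducible representation $\Sym^3 \varrho$ is, up to conjugacy, another lift of $\rho_5|G_E$. So $\xi|G_E$ is a twist of it, and is automorphic. By Lemma~\ref{lemma:cusp} and (C), $\pi(\xi|G_E)$ descends to a cuspidal representation $\Xi$ of $\GL(4)/\Q$.

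The base change of $\wedge^2 \Xi \otimes \nu^{-1}$ is $1 \boxplus \Pi$. Isobaric decompositions are unique~\cite{JS}, and the quadratic base change of a cuspidal representation is either cuspidal or a sum of two cuspidal representations of the same degree~\cite[Chapter~3, Theorem~4.2]{AC}. Hence
$$\wedge^2 \Xi \otimes \nu^{-1} \simeq \eta^{j} \boxplus (\varpi \otimes \eta^{k})$$
for some $j$ and $k$. Put $e = (-1)^j$ and $e' = (-1)^k$, and enlarge $S$ to contain the bad primes of these constructions.

Let $p \notin S$ be inert. Divide $\xi(\Frob_p)$ and the Satake parameter of $\Xi_p$ by the same square root of $\nu(\Frob_p)$, and call the results $u$ and $w$. Then
$$u \in \mathrm{Sp}_4(\C), \qquad w^2 \sim u^2, \qquad \wedge^2 u \sim 1 \oplus \rho_5(\Frob_p), \qquad \wedge^2 w \sim e \oplus e' t_p.$$
Since $\det w = \pm 1$, we have $\det w = (\det w)^3 = \det(\wedge^2 w) = ee'$. The eigenvalues of $\wedge^2 w$ fall into three pairs, each with product $\det w$. If we take $\Frob_p$ to be a $4$-cycle, then $i$ occurs among them exactly once, so this product cannot be $-1$. Thus $e = e'$.

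For every inert $p \notin S$, we now know that $\det w = 1$ and that two eigenvalues of $w$ have product $e$. So the eigenvalues of $w$ have the form $\sqrt{e}\, \gamma^{\pm 1}, \sqrt{e}\, \delta^{\pm 1}$, and those of $t_p$ are $1, (\gamma \delta)^{\pm 1}, (\gamma/\delta)^{\pm 1}$. The type $\{x',y'\}$ of $t_p$ therefore satisfies
$$x'y' = \gamma^2 + \gamma^{-2} + \delta^2 + \delta^{-2} = e \, \Tr(w^2).$$
In the same way, the type $\{x,y\}$ of $\rho_5(\Frob_p)$ satisfies $xy = \Tr(u^2)$. Hence $x'y' = e \, xy$. Since $\Omega$ has density zero, Chebotarev's theorem provides a prime outside $S \cup \Omega$ whose Frobenius is a transposition. There $x'y' = xy = -4$, so $e = 1$. The relation $x'y' = xy$ now excludes the other types in the first and third rows of the table in Lemma~\ref{lemma:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:two}]
The permutation representation attached to $F$ is $1 \oplus (\rho_5 \otimes \eta)$, so $\zeta_H(s) = \zeta_F(s) L(\eta,s) L(\rho_5,s)$. The first two factors are holomorphic on $(0,1)$. Hence $L(\rho_5,s)$ has no zero there, nor, by (D) and the Euler product, on $[1,\infty)$. By Lemma~\ref{lemma:cycle} and the second row of the table,
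$$M(s) := \frac{L^S(\varpi,s)}{L^S(\rho_5,s)} = \prod_{p \in \Omega} \left( \frac{1 + p^{-s}}{1 - p^{-s}} \right)^2.$$
This is a Dirichlet series with non-negative coefficients, meromorphic on $\C$ and holomorphic on $(0,\infty)$. By Landau's theorem it converges for $s > 0$, and there it dominates each finite subproduct. If $\Omega$ has at least $m$ elements, it follows that $M(s) \gg s^{-2m}$ as $s \rightarrow 0^{+}$. As $M$ is meromorphic at $0$, the set $\Omega$ is finite.

We finish with an argument of Deligne and Serre~\cite{DS}. For $\chi \in \{1,\eta\}$, the quotient $R(s) = L(\varpi \otimes \chi,s)/L(\rho_5 \otimes \chi,s)$ is now a finite product of local quotients $R_p(s)$. The factors at infinity agree by (C), because $E$ is real. All local parameters have finite image, so the zeros and poles of $R_p$ form a periodic subset of $(2 \pi i/\log p)\,\Q$. In particular, those of $R(s)$ lie on $\Re(s) = 0$, and those of $R(1-s)$ on $\Re(s) = 1$. By the functional equations, $R(s)/R(1-s)$ has no zeros or poles, so $R$ has none. The sets $(2 \pi i/\log p)\,\Q$ for distinct $p$ meet only at $0$, so no $R_p$ has any either. Thus every $R_p$ equals $1$, and $L(\varpi \otimes \chi,s) = L(\rho_5 \otimes \chi,s)$.
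\end{proof}

\end{document}
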